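\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sph}{\partial\mathbb B^d}
\newcommand{\Hh}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\q}{\mathsf q}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Triangular extensions of joint $2$-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Joint $2$-isometry, spherical isometry, Brownian extension, Dirichlet-type space, semispectral measure}
\subjclass[2020]{Primary 47A13, 47A20; Secondary 47B20, 46E22}

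\begin{abstract}
We prove that every joint $2$-isometry, in any number of variables, extends to a commuting tuple of upper triangular $2\times2$ operator matrices with a spherical unitary and a spherical isometry on the diagonal. This is a several-variable form of the extension theorem of Agler and Stankus. It is also the second-order analogue of Athavale's theorem that spherical isometries are subnormal. In two or more variables, the extension cannot always be chosen to be a joint $2$-isometry.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the model theory of joint $2$-isometries. For a commuting tuple $T=(T_1,\ldots,T_d)$ of bounded operators on a complex Hilbert space $\Hh$, put
\[
Q_T(X)=\sum_{j=1}^dT_j^*XT_j,\qquad \Delta=Q_T(I)-I .
\]
The tuple is a \emph{spherical isometry} if $\Delta=0$, and a \emph{spherical unitary} if, in addition, its entries are normal. It is a \emph{joint $2$-isometry} if $Q_T(\Delta)=\Delta$ (see \cite{GR}). The cases $\Delta=0$ and $d=1$ are described by two classical theorems.

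\begin{theorem}[{Athavale \cite[Proposition 2]{At}}]\label{ath}
Every spherical isometry extends to a spherical unitary.
\end{theorem}

\begin{theorem}[Agler and Stankus \cite{AS}]\label{ags}
Every $2$-isometric operator extends to a $2$-isometry of the form
$\left(\begin{smallmatrix}V&E\\0&U\end{smallmatrix}\right)$,
where $V$ is an isometry, $U$ is unitary, $V^*E=0$, and $E^*E$ is a scalar.
\end{theorem}

The operators in Theorem \ref{ags} are called \emph{Brownian}. In one variable there is also Richter's model \cite{Ri}, which identifies the cyclic analytic $2$-isometries with the shifts on the Dirichlet-type spaces $\mathscr D(\mu)$.

Much less is known when $d\geqslant2$. Richter and Sundberg treated joint $2$-isometries on finite dimensional spaces and those with finite defect (see \cite{Ri-3}, and \cite{Le} for the finite dimensional case). Chavan, Gupta and Reza \cite{CGR} introduced Dirichlet-type spaces on the unit ball $\mathbb B^d$ and used them to model the spherical moments of a joint $2$-isometry. They also observed that these spaces do not model the tuples themselves, even the cyclic analytic ones \cite[Example 5.5]{CGR}. Kujur and Reza \cite{KR} recently proved that the multiplication tuple on each $\mathscr D(\mu)$ is a bounded joint $2$-isometry. We know of no earlier extension theorem that covers all joint $2$-isometries, and this leads to the following questions.

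\begin{question}\label{Q}
Let $T$ be a joint $2$-isometric $d$-tuple.
\begin{enumerate}
\item[(a)] Does $T$ extend to a commuting tuple
\begin{equation}\label{tri}
\widetilde T_j=\begin{pmatrix}V_j&E_j\\0&W_j\end{pmatrix},\qquad j=1,\ldots,d,
\end{equation}
in which $V$ and $W$ are spherical isometries?
\item[(b)] If so, can $\widetilde T$ be chosen to be a joint $2$-isometry?
\end{enumerate}
\end{question}

\begin{remark}\label{doug}
Part (a) asks for an abstract Douglas formula. Let $\sigma$ be normalized surface measure on $\Sph$. By \cite[Theorem 1.1]{KR}, the Dirichlet integral in $\mathscr D(\mu)$ of a polynomial $f$ is the squared norm in $L^2(\sigma\times\mu)$ of
\[
(\Gamma f)(z,\zeta)=\frac{f(z)-f(\zeta)}{\|z-\zeta\|^{d}} .
\]
The difference $\Gamma(z_jf)-z_j\Gamma f$ depends only on $f$ as an element of $L^2(\mu)$, and it supplies the corner $E_j$ in \eqref{tri}. A general joint $2$-isometry comes with no such formula.
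\end{remark}

Our main result answers Question \ref{Q}(a) in the affirmative for every $d$ and every $T$ (Theorem \ref{main}). No cyclicity, analyticity or finiteness is assumed. It rests on the fact that some isometry $J$ and some spherical unitary $N$ satisfy
\begin{equation}\label{stab}
\sum_{j=1}^d\|JT_jh-N_jJh\|^2\leqslant K\inp{\Delta h}{h},\qquad h\in\Hh,
\end{equation}
where $K$ depends only on $d$ (Theorem \ref{approx}). The answer to Question \ref{Q}(b) is negative for every $d\geqslant2$ (Proposition \ref{nobrown}). So the triangular form in Theorem \ref{ags} survives on the ball, while its Brownian refinement does not.

For $d=1$, \eqref{stab} follows from the polar decomposition. For $d\geqslant2$, the polar decomposition destroys commutativity. We deduce \eqref{stab} by duality from a lower bound of G\aa rding type (Theorem \ref{garding}). Averaging at a single degree $m$ gives this bound only up to an error of size $m\Delta+m^{-1}I$, and the main work is to handle all degrees at once. We do so by showing that the best constant in a regularized inequality improves itself whenever it is large.

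Some of the tools are borrowed. The averaging in Lemma \ref{apriori} and the use of symmetric tensor powers are familiar from Quillen's theorem \cite{Qu} and the finite quantum de Finetti theorem \cite{CKMR}. The operator $\Theta_1$ in Section 2 is a parallel sum in the sense of \cite{AD}. The commutator argument in the appendix is in the style of Agmon's decay estimates.

\section{A G\aa rding-type inequality on the unit sphere}

We first fix notation. Throughout, $T$ is a joint $2$-isometry on $\Hh$. The letter $K$ denotes a constant that depends only on $d$ and may change from line to line. An operator acting on some factors of a tensor product is identified with its ampliation.

Since $Q_T^j(I)=I+j\Delta$ for all $j\geqslant0$, we have $\Delta\geqslant0$. More generally, for polynomials $f_i$, comparison of coefficients gives
\begin{equation}\label{hered}
\sum_i|f_i(z)|^2=\sum_jc_j\|z\|^{2j}\quad\Longrightarrow\quad\sum_if_i(T)^*f_i(T)=\sum_jc_j(I+j\Delta).
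\end{equation}
The relations $W_j\Delta^{1/2}=\Delta^{1/2}T_j$ define a spherical isometry $W$ on the closure $\mathcal K$ of the range of $\Delta^{1/2}$. Let $U$ be a spherical unitary extension of $W$. For a finite dimensional Hilbert space $\M$, a vector $h\in\M\otimes\Hh$ and a bounded Borel function $\varphi:\Sph\to\mathcal B(\M)$, set
\[
\tau_h(\varphi)=\inp{\varphi(U)\Delta^{1/2}h}{\Delta^{1/2}h}.
\]
This is a positive functional, and $\tau_{f(T)h}(\varphi)=\tau_h(f^*\varphi f)$ for every matrix polynomial $f$.

Let $\mathbb A=\mathbb C^{d+1}$ and $\hat z=(1,z)/\sqrt2\in\mathbb A$. Correspondingly, let
\[
\hat Th=(h,T_1h,\ldots,T_dh)/\sqrt2\in\mathbb A\otimes\M\otimes\Hh .
\]
For $w\in\Sph$, the vector $\hat w$ has norm one, and we also regard it as the isometry $b\mapsto\hat w\otimes b$. Let $\Pi_w$ be the orthogonal projection of $\mathbb A$ onto $\hat w^\perp$. For $Y\in\mathcal B(\mathbb A\otimes\M)$, put
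\[
\Phi_h(Y)=\inp{Y\hat Th}{\hat Th}.
\]
If $f=(f_i)$ is a column as in \eqref{hered} with $\sum_jc_j=1$, then
\begin{equation}\label{raise}
\Phi_{f(T)h}(Y)=\Phi_h(Y)+\Big(\sum_jjc_j\Big)\tau_h(\hat\zeta^*Y\hat\zeta),\qquad\tau_{f(T)h}(I)=\tau_h(I).
\end{equation}
We call a self-adjoint $Y\in\mathcal B(\mathbb A\otimes\M)$ a \emph{test operator} if
\[
-\Pi_w\leqslant Y\leqslant I\qquad\text{for every }w\in\Sph .
\]
An ampliation of a test operator is again a test operator.

The main result of this section is the following.

\begin{theorem}\label{garding}
There is a constant $C_d$, depending only on $d$, such that
\[
\Phi_h(Y)\geqslant-C_d\,\tau_h(I)
\]
for every $\M$, every $h\in\M\otimes\Hh$ and every test operator $Y$ on $\mathbb A\otimes\M$.
\end{theorem}

We prepare for the proof with several lemmas.

\begin{lemma}\label{kernels}
For each integer $m\geqslant1$ there are a finite set $\Omega\subseteq\Sph$ and polynomials $k_w$, $w\in\Omega$, such that
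\begin{enumerate}
\item[(i)] $\sum_w|k_w(z)|^2=\sum_{j\leqslant m}c_j\|z\|^{2j}$, with $c_j\geqslant0$ and $\sum_jc_j=1$;
\item[(ii)] $\sum_w|k_w(z)|^2\|\Pi_w\hat z\|^2=\sum_{j\leqslant m+1}c'_j\|z\|^{2j}$, with $c'_j\geqslant0$ and $\sum_jc'_j\leqslant K/m$;
\item[(iii)] $\sum_w|k_w(\zeta)|^2\|\zeta-w\|^{2i}\leqslant Km^{-i}$ for $\zeta\in\Sph$ and $1\leqslant i\leqslant4$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $k_w(z)=c\inp{\hat z}{\hat w}^m$ and integrate over $w$ with respect to $\sigma$. The integrals in (i) and (ii) are unitarily invariant sums of squared moduli of polynomials. Hence they are polynomials in $\|z\|^2$ with non-negative coefficients. Choose $c$ so that $\sum_jc_j=1$.

For $\zeta,w\in\Sph$ and $s=\|\zeta-w\|^2/4$, we have
\[
(1-s)^2\leqslant|\inp{\hat\zeta}{\hat w}|^2\leqslant1-s .
\]
A cap of radius $r\leqslant2$ has measure comparable to $r^{2d-1}$, so these bounds give (iii). The bound in (ii) follows because $\|\Pi_w\hat\zeta\|\leqslant\|\zeta-w\|$.

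Only finitely many moments of $\sigma$ are involved. By Carath\'eodory's theorem, we may replace $\sigma$ by a finitely supported probability measure with the same moments, and absorb its weights into the $k_w$.
\end{proof}

For $0<\eta\leqslant1$, let $C(\eta)$ be the least $C\geqslant1$ such that
\begin{equation}\label{reg}
\Phi_h(Y+\eta I)+C\tau_h(I)\geqslant0
\end{equation}
for all $\M$, all $h$ and all test operators $Y$.

\begin{lemma}\label{apriori}
We have $C(\eta)\leqslant K/\eta$. Consequently, there are arbitrarily small $\eta$ for which $C(\eta/2)\leqslant3C(\eta)$.
\end{lemma}

\begin{proof}
By \eqref{raise}, \eqref{hered} and Lemma \ref{kernels},
\[
\Phi_h(Y)+m\tau_h(I)\geqslant\sum_w\Phi_{k_w(T)h}(Y)\geqslant-\sum_w\Phi_{k_w(T)h}(\Pi_w)\geqslant-\frac Km\|h\|^2-K\tau_h(I).
\]
Since $\|h\|^2\leqslant\Phi_h(I)$, the first assertion follows on taking $m$ of order $1/\eta$. If the second failed, then $C(2^{-k})$ would grow at least like $3^k$, contradicting the first.
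\end{proof}

From now on, fix $\eta$ with $C(\eta/2)\leqslant3C(\eta)$ and write $C=C(\eta)$. For a test operator $Y$, set
\[
L=Y+\eta I,\qquad P(\zeta)=\hat\zeta^*L\hat\zeta,\qquad\q(h)=\Phi_h(L)+C\tau_h(I),\qquad t(h)=\tau_h(P).
\]
We keep this notation when $Y$ is replaced by an ampliation. By \eqref{reg}, $\q$ is a non-negative quadratic form, so it obeys the Cauchy--Schwarz inequality. Note also that $\|L\|\leqslant2$ and $\eta\leqslant P(\zeta)\leqslant2$.

\begin{lemma}\label{basic}
For $w\in\Sph$ and $b\in\M$,
\begin{equation}\label{point}
\|L\hat wb\|^2\leqslant3\inp{P(w)b}{b},\qquad L\leqslant2P(w)+6\Pi_w,\qquad P(w)\leqslant2L+10\Pi_w .
\end{equation}
For $h\in\M\otimes\Hh$ and $\Theta\in\mathcal B(\M)$ with $0\leqslant\Theta\leqslant I$,
\begin{align}
\eta\Phi_h(I)&\leqslant2\q(h)+4C\tau_h(I),\label{mass}\\
\Phi_h(L\Theta L)&\leqslant8\big(\q(h)+C\tau_h(\Theta)+\eta\Phi_h(\Theta)\big).\label{vary}
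\end{align}
\end{lemma}

\begin{proof}
Put $G=L+\Pi_w$ and $p=I-\Pi_w$. Then $0\leqslant G\leqslant3$, $L\hat w=G\hat w$ and $pGp=p\otimes P(w)$. Now \eqref{point} follows from
\[
G^2\leqslant3G,\qquad G\leqslant2pGp+2\Pi_wG\Pi_w,\qquad pGp\leqslant2G+2\Pi_wG\Pi_w .
\]
Inequality \eqref{mass} is \eqref{reg} for $\eta/2$.

For \eqref{vary}, put $G_0=Y+\Pi_w$, so that $0\leqslant G_0\leqslant2$. Then
\[
Y\Theta Y\leqslant2G_0\Theta G_0+2\Pi_w\Theta\leqslant4G_0+2\Pi_w\Theta .
\]
Hence $Y'=Y-\frac14Y\Theta Y$ satisfies $-\Pi_wD\leqslant Y'\leqslant D$, where $D=I+\Theta/2$. Applying \eqref{reg} to the test operator $D^{-1/2}Y'D^{-1/2}$ and the vector $D^{1/2}h$ gives
\[
\tfrac14\Phi_h(Y\Theta Y)\leqslant\q(h)+\tfrac12C\tau_h(\Theta)+\tfrac12\eta\Phi_h(\Theta).
\]
It remains to use $L\Theta L\leqslant2Y\Theta Y+2\eta^2\Theta$.
\end{proof}

We next construct a polynomial filter that suppresses the part of a vector on which $P$ exceeds $1/n$. Fix integers $n\geqslant1$ and $\Lambda\geqslant10$. Put $m=\Lambda n$, and take $\Omega$ and $k_w$ from Lemma \ref{kernels}. Let
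\[
\mathcal F=\ell^2(\Omega)\otimes\mathbb A^{\otimes(2m+n)}\otimes\M,\qquad\gamma(z)b=\bigoplus_{w\in\Omega}k_w(z)\,\hat z^{\otimes(2m+n)}\otimes b .
\]
For $\zeta\in\Sph$, the map $\gamma(\zeta):\M\to\mathcal F$ is an isometry.

Split the copies of $\mathbb A$ in $\mathcal F$ into groups $I_1,I_2,I_3$ of sizes $m,m,n$. We write $L_j$ for $L$ acting on the $j$-th copy and on $\M$, and $\Pi_{w,j}$ for $\Pi_w$ acting on the $j$-th copy. Define operators on $\mathcal F$ by
\[
S_i=\frac1\Lambda\sum_{j\in I_i}L_j\quad(i=1,2),\qquad A=\bigoplus_w\big(I+nP(w)\big),\qquad\rho=\bigoplus_w\Big(I+\sum_{j\in I_3}\Pi_{w,j}\Big)^{-1},
\]
\[
\Theta_0=\rho A^{-1},\qquad\Theta_1=\rho\,S_2(A+S_2AS_2)^{-1}S_2 .
\]
The operator $\rho$ commutes with $A$, $S_1$ and $S_2$. Moreover,
\begin{equation}\label{theta}
0\leqslant\Theta_1\leqslant\Theta_0\leqslant A^{-1}\leqslant I,\qquad\Theta_1\leqslant S_2\Theta_0S_2 .
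\end{equation}
To see that $\Theta_1\leqslant\Theta_0$, apply $R(I+R^*R)^{-1}R^*\leqslant I$ with $R=A^{1/2}S_2A^{-1/2}$. Finally, set
\[
\beta(x)=\frac{x^3}{(1+x)(1+x^2)},\qquad\alpha(x)=1-\beta(x),\qquad x\geqslant0 .
\]
The function $\beta$ is increasing, $\beta(1)=1/4$, and $\alpha(x)\leqslant3/x$ for $x\geqslant1$.

The next lemma says that $\Theta_1S_1$ acts on the range of $\gamma(\zeta)$ almost like $\beta(nP(\zeta))$. It matters that the errors are controlled by $nP(\zeta)$ and not merely by the identity. The proof is given in the appendix.

\begin{lemma}\label{symbol}
Let $\zeta\in\Sph$ and $b\in\M$. Write $\gamma=\gamma(\zeta)$, $x=nP(\zeta)$ and $X=I+x$. Then
\begin{enumerate}
\item[(i)] $\|A^{-1/2}S_i\gamma b\|^2\leqslant K\inp{xb}{b}$ for $i=1,2$;
\item[(ii)] $\|X^{1/2}(\Theta_1S_1\gamma b-\gamma\beta(x)b)\|^2\leqslant K\Lambda^{-1}\inp{xb}{b}$;
\item[(iii)] $|\inp{\Theta_1S_1\gamma b}{\gamma b}-\inp{\beta(x)b}{b}|\leqslant K\Lambda^{-1/2}\inp{xb}{b}$.
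\end{enumerate}
\end{lemma}

\begin{proposition}\label{cut}
There is a constant $K_1\geqslant3$, depending only on $d$, with the following property. Suppose that $\eta n\leqslant\Lambda^{1/2}$, and put $\varepsilon=\Lambda/C+\Lambda^{-1/2}$. Let $h\in\M\otimes\Hh$ and $t=t(h)$. Then the vector $h'=(I-\Theta_1S_1)\gamma(T)h$ satisfies
\begin{equation}\label{cut1}
\q(h')+C\tau_h(\beta(nP))\leqslant K_1\big(\q(h)+\varepsilon Cnt\big).
\end{equation}
Moreover, for every Borel function $\chi$ with $0\leqslant\chi(x)\leqslant x$,
\begin{equation}\label{cut2}
\Big|\tau_{h'}(\chi(nP))^{1/2}-\tau_h\big((\chi\alpha^2)(nP)\big)^{1/2}\Big|\leqslant K_1\varepsilon\,(nt)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{cut2} follows from Lemma \ref{symbol}(ii) and the triangle inequality for the seminorm $u\mapsto\tau_h(u^*u)^{1/2}$.

For \eqref{cut1}, let $g=\gamma(T)h$. By \eqref{raise},
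\begin{equation}\label{qg}
\q(g)\leqslant\q(h)+3\Lambda nt,\qquad\tau_g(I)=\tau_h(I).
\end{equation}
Give the label $0$ to the additional copy of $\mathbb A$ in $\hat Tg$. Since $T$ is commuting, $\hat Tg$ is invariant under all permutations of the copies of $\mathbb A$. Let $\Theta$ be either $\Theta_0$ or $\Theta_1$, and put
\[
B=\Theta S_1,\qquad Z=n^{-1}\Phi_g(S_1\Theta S_1)\geqslant0 .
\]

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\q(Bg)\leqslant14Z+C\tau_g(B^*B).
\end{equation}
By \eqref{point}, $L_0\leqslant2P(w)+6\Pi_{w,0}$ on the $w$-th summand. Since $\Theta A\Theta\leqslant\Theta$, the term $2P(w)$ contributes at most $2Z$ to $\Phi_g(B^*L_0B)$.

For the other term, write $\Theta=\rho\Theta'$, where $0\leqslant\Theta'\leqslant I$, and let $\phi=(\Theta')^{1/2}S_1\hat Tg$. This vector is symmetric in the copies $\{0\}\cup I_3$. On the $w$-th summand, let $\mathcal N=\sum_{j\in\{0\}\cup I_3}\Pi_{w,j}$, and let $\mathcal N^{-1}$ be zero on $\ker\mathcal N$. We have $\rho=\mathcal N^{-1}$ on the range of $\Pi_{w,0}$, and $\mathcal N^{-1}\leqslant2\rho$ everywhere. By symmetry,
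\[
\Phi_g(B^*\Pi_{w,0}B)\leqslant\inp{\Pi_{w,0}\mathcal N^{-2}\phi}{\phi}=\frac{\inp{\mathcal N^{-1}\phi}{\phi}}{n+1}\leqslant\frac2n\inp{\rho\phi}{\phi}=2Z .
\]
This proves \eqref{step1}.

\emph{Step 2.} The operator $\Theta$ does not act on the copies $\{0\}\cup I_1$. Expand both factors $S_1$ in $Z$ and use the symmetry in these copies. This gives
\[
Z=\frac1\Lambda\Phi_g(L_0\Theta L_0)+\frac{m-1}m\Phi_g(L_0B).
\]
Thus $\Phi_g(L_0B)$ is real and is at least $Z-2\Lambda^{-1}\Phi_g(L_0\Theta L_0)$. On the other hand, the Cauchy--Schwarz inequality for $\q$ gives
\[
\Phi_g(L_0B)+C\Re\,\tau_g(B)\leqslant\q(g)^{1/2}\q(Bg)^{1/2}\leqslant7\q(g)+\tfrac1{28}\q(Bg).
\]
Combining these bounds with \eqref{step1}, we obtain
\begin{equation}\label{step2}
\tfrac12Z+C\Re\,\tau_g(B)\leqslant7\q(g)+\tfrac1{28}C\tau_g(B^*B)+\tfrac2\Lambda\Phi_g(L_0\Theta L_0).
\end{equation}

\emph{Step 3.} Take $\Theta=\Theta_0$, and write $Z_0$ for $Z$. By Lemma \ref{symbol}(i),
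\[
\tau_g(B^*B)\leqslant Knt,\qquad|\tau_g(B)|\leqslant\tau_h(I)+Knt .
\]
By \eqref{vary} and \eqref{mass}, $\Phi_g(L_0\Theta_0L_0)\leqslant K(\q(g)+C\tau_h(I))$. So \eqref{step2} yields
\[
Z_0\leqslant K\big(\q(g)+C\tau_h(I)+Cnt\big).
\]
By \eqref{theta} and symmetry, $\Phi_g(\Theta_1)\leqslant\Phi_g(S_2\Theta_0S_2)=nZ_0$. Since $\eta n\leqslant\Lambda^{1/2}$ and $\eta\tau_h(I)\leqslant t$, it follows that
\[
\eta\Phi_g(\Theta_1)\leqslant K\Lambda^{1/2}\big(\q(g)+Cnt\big).
\]
Also $\tau_g(\Theta_1)\leqslant Knt$, by \eqref{theta} and Lemma \ref{symbol}(i). Hence \eqref{vary} gives
\begin{equation}\label{step3}
\Lambda^{-1}\Phi_g(L_0\Theta_1L_0)\leqslant K\Lambda^{-1/2}\big(\q(g)+Cnt\big).
\end{equation}

\emph{Step 4.} Now take $\Theta=\Theta_1$, and put $\nu=\tau_h(\beta(nP))$. By Lemma \ref{symbol}(ii) and (iii),
\[
\tau_g(B^*B)\leqslant2\nu+K\Lambda^{-1}nt,\qquad\Re\,\tau_g(B)\geqslant\nu-K\Lambda^{-1/2}nt .
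\]
Substituting these bounds and \eqref{step3} into \eqref{step2}, we get
\[
Z+C\nu\leqslant K\big(\q(g)+\Lambda^{-1/2}Cnt\big).
\]
By \eqref{step1}, $\q(Bg)$ obeys a bound of the same form. Since $\q(h')\leqslant2\q(g)+2\q(Bg)$, inequality \eqref{cut1} follows from \eqref{qg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{garding}]
Choose the following constants, all depending only on $d$. Let $\delta=1/(3200K_1)$, and let $M=2^r\geqslant6K_1$. Take $\varepsilon_0>0$ so small that
\[
8K_1(r+1)\varepsilon_0\leqslant1/200,\qquad6K_1\varepsilon_0\leqslant\delta .
\]
Take an integer $\Lambda\geqslant\max\{4M^2,4\varepsilon_0^{-2}\}$, and put $C_d=2\Lambda/\varepsilon_0$.

It suffices to show that $C=C(\eta)\leqslant C_d$, since by Lemma \ref{apriori} we may then let $\eta\to0$ in \eqref{reg}. Suppose that $C>C_d$. Then $\varepsilon\leqslant\varepsilon_0$ in Proposition \ref{cut}.

Fix a test operator $Y$. For an interval $E$, write $t_h(E)=\tau_h(P1_E(P))$. Call a pair $(h,n)$ \emph{admissible} if
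\[
t(h)>0,\qquad\q(h)\leqslant\delta Cn\,t(h),\qquad t_h\big((2/n,\infty)\big)\leqslant t(h)/4 .
\]
Since $P\geqslant\eta$, admissibility forces $\eta n\leqslant2$. We show that every admissible pair $(h,n)$ produces an admissible pair $(h',Mn)$.

Write $t=t(h)$ and $n_j=2^jn$ for $0\leqslant j\leqslant r$. Then $\eta n_j\leqslant2M\leqslant\Lambda^{1/2}$, so Proposition \ref{cut} applies at each scale $n_j$. Since $\beta\geqslant1/4$ on $[1,\infty)$, inequality \eqref{cut1} gives
\[
t_h\big((1/n_j,2/n_j]\big)\leqslant\frac8{n_j}\tau_h(\beta(n_jP))\leqslant8K_1(2^{-j}\delta+\varepsilon)\,t .
\]
Summing over $j$, we find that
\[
t_h\big((1/(Mn),2/n]\big)\leqslant t/100,\qquad t_h\big((0,1/(Mn)]\big)\geqslant0.74\,t .
\]

Let $h'$ be the vector given by Proposition \ref{cut} at the scale $Mn$. Note that $K_1\varepsilon\leqslant1/100$. Since $\alpha\geqslant3/4$ on $[0,1]$, inequality \eqref{cut2} with $\chi(x)=x$ gives
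\[
t(h')\geqslant\big(\tfrac34\sqrt{0.74}-0.01\big)^2t\geqslant t/3 .
\]
Since $\alpha\leqslant1/10$ on $[2M,\infty)$, the same inequality with $\chi(x)=x1_{(2,\infty)}(x)$ gives
\[
t_{h'}\big((2/(Mn),\infty)\big)\leqslant\big(\sqrt{0.02}+0.01\big)^2t\leqslant t(h')/4 .
\]
Finally, by \eqref{cut1},
\[
\q(h')\leqslant K_1(\delta/M+\varepsilon)\,CMn\,t\leqslant\delta\,CMn\,t(h').
\]
So $(h',Mn)$ is admissible.

Iterating this step contradicts $\eta n\leqslant2$. Hence there is no admissible pair. For $n=1$, the third condition holds automatically because $P\leqslant2$. Therefore, for every $h$ and every test operator $Y$,
\[
\q(h)\geqslant\delta C\,t(h)\geqslant\delta\eta\,C\,\tau_h(I).
\]
This says that \eqref{reg} holds with $(1-\delta\eta)C$ in place of $C$, which contradicts the minimality of $C$.
\end{proof}

\section{Spherical unitaries and the extension theorem}

We now state the two main results of the paper. The constant $C_d$ is that of Theorem \ref{garding}.

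\begin{theorem}\label{approx}
Let $T$ be a joint $2$-isometric $d$-tuple on $\Hh$. There are a spherical unitary $N$ on a Hilbert space $\mathcal L$ and an isometry $J:\Hh\to\mathcal L$ such that
\[
\sum_{j=1}^d\|JT_jh-N_jJh\|^2\leqslant8C_d\inp{\Delta h}{h},\qquad h\in\Hh .
\]
\end{theorem}

\begin{theorem}\label{main}
Every joint $2$-isometric $d$-tuple $T$ is unitarily equivalent to the restriction, to an invariant subspace, of a commuting tuple
\[
\widetilde T_j=\begin{pmatrix}N_j&E_j\\0&W_j\end{pmatrix}\quad\text{on }\mathcal L\oplus\mathcal K,\qquad j=1,\ldots,d .
\]
Here $N$ is a spherical unitary, $W$ is the spherical isometry defined by $W_j\Delta^{1/2}=\Delta^{1/2}T_j$, and $\sum_jE_j^*E_j\leqslant16C_d\|\Delta\|I$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $F$ be a $\mathcal B(\Hh)$-valued semispectral measure on $\Sph$ with total mass $I$. For $h\in\M\otimes\Hh$, put
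\[
e_F(h)=\int_{\Sph}\inp{(\Pi_w\otimes dF(w))\hat Th}{\hat Th}.
\]
We claim that some $F$ satisfies
\begin{equation}\label{eF}
e_F(h)\leqslant2C_d\,\tau_h(I)\qquad\text{for all }h .
\end{equation}
These measures correspond to the unital positive maps $C(\Sph)\to\mathcal B(\Hh)$, which form a compact convex set in the topology of pointwise weak operator convergence. The functions $F\mapsto e_F(h)-2C_d\tau_h(I)$ are affine and continuous. They form a convex cone, because we may take direct sums of vectors $h$. By the minimax theorem, it suffices to find a suitable $F$ for each $h$ separately.

Fix $h$, and write the Schmidt decomposition
\[
\hat Th=\sum_is_i\,u_i\otimes v_i,\qquad s_i>0,\quad u_i\in\mathbb A\otimes\M,\quad v_i\in\Hh .
\]
Let $\mathcal G_0$ be the span of the $u_i$ and $\Hh_0$ the span of the $v_i$. Both are finite dimensional. For $Y\in\mathcal B(\mathbb A\otimes\M)$, define $\Psi(Y)\in\mathcal B(\Hh_0)$ by
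\[
\tr(\Psi(Y)R)=\inp{(Y\otimes R)\hat Th}{\hat Th},\qquad R\in\mathcal B(\Hh_0).
\]
Then $\Psi(Y)$ depends only on the compression of $Y$ to $\mathcal G_0$. The induced map $\mathcal B(\mathcal G_0)\to\mathcal B(\Hh_0)$ is an order isomorphism, and $\tr\Psi(Y)=\Phi_h(Y)$.

On continuous self-adjoint $\mathcal B(\Hh_0)$-valued functions $\varphi$ on $\Sph$, consider the sublinear functional
\[
\pi(\varphi)=\inf\{\tr R:\ R\geqslant\varphi(w)\text{ for all }w\}.
\]
Let $\varphi_0(w)=-\Psi(\Pi_w)$. By the Hahn--Banach theorem, some linear functional dominated by $\pi$ agrees with $\pi$ at $\varphi_0$. This functional is positive and equals the trace on constants. It is therefore given by a semispectral measure $F$ on $\Hh_0$ of total mass $I$. Extend $F$ to $\Hh$ by a point mass on $\Hh_0^\perp$. Then $e_F(h)=-\pi(\varphi_0)$.

It remains to bound $\pi(\varphi_0)$ from below. Suppose that $R\geqslant\varphi_0(w)$ for all $w$, and write $R=\Psi(Y_0)$ with $Y_0\in\mathcal B(\mathcal G_0)$. The compression of $Y_0+\Pi_w$ to $\mathcal G_0$ is positive. Hence, for $s>0$, the operator
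\[
Y=(Y_0+sI)\oplus s^{-1}I\quad\text{on }\mathcal G_0\oplus\mathcal G_0^\perp
\]
satisfies $Y\geqslant-\Pi_w$ for all $w$. The function $y\mapsto y/(2+y)$ is operator monotone on $(-2,\infty)$. So $Y'=Y(2+Y)^{-1}$ is a test operator, and $2Y'\leqslant Y$. By Theorem \ref{garding},
\[
\tr R+s\|\hat Th\|^2=\Phi_h(Y)\geqslant2\Phi_h(Y')\geqslant-2C_d\,\tau_h(I).
\]
Letting $s\to0$ proves \eqref{eF}.

By Naimark's dilation theorem, $F$ is the compression, by an isometry $J$, of the spectral measure of a spherical unitary $N$. For $y=(y_0,\ldots,y_d)\in\mathbb A$, we have $\sum_j|y_j-w_jy_0|^2\leqslant2\|\Pi_wy\|^2$. Therefore
\[
\sum_{j=1}^d\|JT_jh-N_jJh\|^2\leqslant4e_F(h)\leqslant8C_d\inp{\Delta h}{h},\qquad h\in\Hh.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{ath}, we may assume that $\Delta\neq0$. Put $c=(2\|\Delta\|)^{-1/2}$. The formula
\[
\|h\|_1^2=\|h\|^2-c^2\inp{\Delta h}{h}
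\]
defines an equivalent Hilbert norm on $\Hh$. Since $Q_T(\Delta)=\Delta$, we have
\[
\sum_j\|T_jh\|_1^2-\|h\|_1^2=\inp{\Delta h}{h},
\]
so $T$ is a joint $2$-isometry for this norm too. Let $J$ and $N$ be given by Theorem \ref{approx} for $\|\cdot\|_1$. The relations
\[
E_j(c\Delta^{1/2}h)=JT_jh-N_jJh
\]
define operators $E_j:\mathcal K\to\mathcal L$ with $\sum_jE_j^*E_j\leqslant8C_dc^{-2}I$.

The map $h\mapsto(Jh,c\Delta^{1/2}h)$ is an isometry from $\Hh$, with its original norm, into $\mathcal L\oplus\mathcal K$. It intertwines $T_j$ with $\widetilde T_j$. The operators $\widetilde T_j$ commute on the range of this isometry and on $\mathcal L\oplus\{0\}$. These two subspaces span a dense subspace, so the $\widetilde T_j$ commute.
\end{proof}

The following corollary gives every joint $2$-isometry a formula of the kind described in Remark \ref{doug}.

\begin{corollary}
Let $T$ be a joint $2$-isometry and let $h_0\in\Hh$. Let $\mu$ be the positive measure on $\Sph$ given by $\int\varphi\,d\mu=\tau_{h_0}(\varphi)$. There are a spherical unitary $N$ on a space $\mathcal L$ and a linear map $\Gamma:\mathbb C[z_1,\ldots,z_d]\to\mathcal L$ such that, for every polynomial $f$,
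\[
\|f(T)h_0\|=\|\Gamma f\|,\qquad\sum_{j=1}^d\|\Gamma(z_jf)-N_j\Gamma f\|^2\leqslant8C_d\int_{\Sph}|f|^2\,d\mu .
\]
\end{corollary}

\begin{proof}
Take $\Gamma f=Jf(T)h_0$ in Theorem \ref{approx}.
\end{proof}

\begin{corollary}
Let $T$ be a joint $2$-isometry, and let $J$ and $N$ be as in Theorem \ref{approx}. For every polynomial $f$ there is an operator $R_f$, with norm bounded in terms of $f$ and $d$ alone, such that
\[
f(T)=J^*f(N)J+R_f\Delta^{1/2}.
\]
In particular, if $\Delta^{1/2}$ lies in an operator ideal, then $T$ is a compression of a spherical unitary modulo that ideal.
\end{corollary}

\begin{proof}
By Theorem \ref{approx}, $JT_j-N_jJ=G_j\Delta^{1/2}$ for operators $G_j:\mathcal K\to\mathcal L$ with $\|G_j\|^2\leqslant8C_d$. Hence
\[
JT_jf(T)-N_jf(N)J=G_jf(W)\Delta^{1/2}+N_j\big(Jf(T)-f(N)J\big).
\]
Induction on the degree of a monomial completes the proof.
\end{proof}

\section{A joint $2$-isometry with no Brownian extension}

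We now answer Question \ref{Q}(b). The example uses a quadratic polynomial that is positive on $\mathbb Z$ but not on $\mathbb R$. An obstruction of this kind is known from the lifting theory of $3$-isometries \cite{MR}.

\begin{proposition}\label{nobrown}
For every $d\geqslant2$ there is a cyclic joint $2$-isometric $d$-tuple that has no joint $2$-isometric extension of the form \eqref{tri} with spherical isometries $V$ and $W$.
\end{proposition}

\begin{proof}
Let $\Hh$ have an orthogonal basis $(e_n)_{n\in\mathbb Z}$ with $\|e_n\|^2=n^2+n+1/8$. Define
\[
T_1e_n=e_{n+1}/\sqrt2,\qquad T_2e_n=e_{n-1}/\sqrt2,\qquad T_j=0\quad(j\geqslant3).
\]
These operators are bounded and commute, and $e_0$ is cyclic. The operator $\Delta$ is diagonal with $\inp{\Delta e_n}{e_n}=1$, so $T$ is a joint $2$-isometry.

Suppose that $\widetilde T$ is an extension as in the statement. The operator $Q_{\widetilde T}(I)-I$ is positive and has zero upper left corner, so $\sum_jV_j^*E_j=0$. Write $e_n=(l_n,k_n)$. Since $W$ is a spherical isometry, the non-negative sequence $\|k_n\|^2$ is affine on $\mathbb Z$, hence constant. Also,
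\[
l_n=\sum_jV_j^*(V_jl_n+E_jk_n)=(V_1^*l_{n+1}+V_2^*l_{n-1})/\sqrt2 .
\]

Define commuting operators on sequences by
\[
(A_\pm y)_n=(V_1^*y_{n+1}\pm V_2^*y_{n-1})/\sqrt2 .
\]
Then $A_+l=l$ and $A_+^2-A_-^2=2V_1^*V_2^*$. By the Fourier transform and Theorem \ref{ath}, the norm of $A_-^4A_+^r$ on square summable sequences is at most
\[
\max\{|u|^r|v|^4:\ |u|^2+|v|^2\leqslant1\}=O(r^{-2}).
\]
The entry $(A_-^4l)_n=(A_-^4A_+^rl)_n$ involves only those $l_i$ with $|i-n|\leqslant r+4$, and their $\ell^2$-norm is $O(r^{3/2})$. Letting $r\to\infty$ gives $A_-^4l=0$, that is,
\[
(I-2V_1^*V_2^*)^2l_n=0 .
\]
Since $2V_1V_2$ is a contraction, it follows that $2V_1V_2l_n=l_n$.

Let $N$ be a spherical unitary extension of $V$. Each $l_n$ lies in the spectral subspace of $N$ for the circle $\{z\in\Sph:2z_1z_2=1\}$. On this subspace, $R=\sqrt2N_1$ is unitary and $N_1^*=N_2$. The recurrence therefore becomes
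\[
2l_n=R^{-1}l_{n+1}+Rl_{n-1},
\]
so $R^{-n}l_n=a+nb$ for some vectors $a$ and $b$. Hence
\[
n^2+n+1/8=\|a+nb\|^2+\|k_0\|^2,\qquad n\in\mathbb Z .
\]
Both sides are polynomials in $n$, so the identity also holds at $n=-1/2$. There the left side is negative, a contradiction.
\end{proof}

Two questions remain open. We do not know whether $W$ in Theorem \ref{main} can be replaced by a spherical unitary. Nor do we know whether joint $m$-isometries with $m\geqslant3$ have $m\times m$ triangular extensions of the same kind when $d\geqslant2$.

\appendix
\section{Proof of Lemma \ref{symbol}}

Fix $\zeta$. We work in the summand of $\mathcal F$ indexed by $w$, and identify $b\in\M$ with $\hat\zeta^{\otimes(2m+n)}\otimes b$. At the end we sum over $w$ with the weights $|k_w(\zeta)|^2$. Put
\[
a=\sqrt n\,\|\zeta-w\|,\qquad\epsilon_w=(1+a)^3(a+\Lambda^{-1/2}).
\]
By Lemma \ref{kernels}(iii),
\begin{equation}\label{avg}
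\sum_w|k_w(\zeta)|^2(1+a)^2\leqslant K,\qquad\sum_w|k_w(\zeta)|^2\epsilon_w^2\leqslant K/\Lambda .
\end{equation}

Expand $P(w)$ using $\hat w=\hat\zeta+(\hat w-\hat\zeta)$ and apply \eqref{point}. Doing the same with $\zeta$ and $w$ interchanged, we get
\begin{equation}\label{slow}
\|X^{-1/2}(A-X)X^{-1/2}\|\leqslant4a(1+a),\qquad A\leqslant4(1+a)^2X,\qquad X\leqslant4(1+a)^2A .
\end{equation}
For $b\in\M$ and $i=1,2$, we have
\begin{equation}\label{exc}
S_ib=xb+\xi,\qquad\xi=\frac1\Lambda\sum_{j\in I_i}\Pi_{\zeta,j}L_jb,\qquad\|\xi\|^2\leqslant\frac3\Lambda\|x^{1/2}b\|^2 .
\end{equation}
The last bound uses \eqref{point} and the orthogonality of the summands. Part (i) follows from \eqref{avg}, \eqref{slow} and \eqref{exc}.

\emph{A resolvent estimate.} Write $S=S_2$ and $\mathcal N=\sum_{j\in I_2}\Pi_{\zeta,j}$. We claim that
\begin{equation}\label{agmon}
\mathcal N\xi=\xi\quad\Longrightarrow\quad\|X^{1/2}(S+\mathrm i)^{-1}\xi\|\leqslant K\|\xi\| .
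\end{equation}
Put $\phi=(S+\mathrm i)^{-1}\xi$, so that $\|\phi\|\leqslant\|\xi\|$ and $\|S\phi\|\leqslant\|\xi\|$. Taking imaginary parts in $\inp{(S+\mathrm i)\phi}{\mathcal N\phi}=\inp{\xi}{\phi}$ gives
\[
\|\mathcal N^{1/2}\phi\|^2\leqslant\|\xi\|^2+\tfrac12|\inp{[\mathcal N,S]\phi}{\phi}| .
\]
Now $[\mathcal N,S]=\Lambda^{-1}\sum_{j\in I_2}[\Pi_{\zeta,j},L_j]$. By \eqref{point} and the Cauchy--Schwarz inequality,
\[
\tfrac12|\inp{[\mathcal N,S]\phi}{\phi}|\leqslant\frac1\Lambda\sum_{j\in I_2}\|L_j(I-\Pi_{\zeta,j})\phi\|\,\|\Pi_{\zeta,j}\phi\|\leqslant\sqrt{3/\Lambda}\,\|x^{1/2}\phi\|\,\|\mathcal N^{1/2}\phi\| .
\]
Hence $\|\mathcal N^{1/2}\phi\|^2\leqslant2\|\xi\|^2+3\Lambda^{-1}\|x^{1/2}\phi\|^2$. By \eqref{point} again, $x\leqslant2S+10\Lambda^{-1}\mathcal N$. Since $\Lambda\geqslant10$, these two inequalities give $\|x^{1/2}\phi\|^2\leqslant6\|\xi\|^2$, which proves \eqref{agmon}.

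\emph{The action of $\Theta_1$.} Let $\theta(x)=x^2(1+x)^{-1}(1+x^2)^{-1}$, so that $\beta(x)=x\theta(x)$. We claim that
\begin{equation}\label{thetaapprox}
\|X^{1/2}(\Theta_1y-\theta(x)y)\|\leqslant K\epsilon_w\,s,\qquad\text{where }y\in\M\text{ and }s=\|x^{1/2}X^{-1}y\| .
\end{equation}
Set
\[
v=xX^{-1}(I+x^2)^{-1}y,\qquad u=xv=\theta(x)y,\qquad y_1=(I+x^2)^{-1}y .
\]
Then $y=Xu+y_1$ and $xy_1=Xv$. Each of $\|X^{1/2}u\|$, $\|X^{1/2}v\|$ and $\|x^{1/2}y_1\|$ is at most $2s$. By \eqref{exc},
\[
Sv=u+\xi,\qquad Sy_1=Xv+\xi',\qquad\|\xi\|+\|\xi'\|\leqslant K\Lambda^{-1/2}s,
\]
and $\mathcal N\xi=\xi$. Let $\phi=(S+\mathrm i)^{-1}\xi$. Then $S(v-\phi)=u+\mathrm i\phi$, and $\|X^{1/2}\phi\|\leqslant K\Lambda^{-1/2}s$ by \eqref{agmon}.

The vector $e=(A+SAS)^{-1}Sy-(v-\phi)$ satisfies $(A+SAS)e=Sr_1+r_2$, where
\[
r_1=(X-A)u-\mathrm iA\phi,\qquad r_2=(X-A)v+\xi'+A\phi .
\]
Pairing this equation with $e$ and using \eqref{slow}, we obtain
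\[
\|A^{1/2}Se\|\leqslant\|A^{-1/2}r_1\|+\|A^{-1/2}r_2\|\leqslant K(1+a)^2(a+\Lambda^{-1/2})\,s .
\]
Finally,
\[
\Theta_1y-u=\rho(\mathrm i\phi+Se)+(\rho-I)u .
\]
Here $\rho$ is a contraction commuting with $X$. Since $(I-\rho)^2\leqslant\sum_{j\in I_3}\Pi_{w,j}$, we also have $\|X^{1/2}(\rho-I)u\|\leqslant a\|X^{1/2}u\|$. This proves \eqref{thetaapprox}.

\emph{Conclusion.} Write $S_1b=xb+\xi$ as in \eqref{exc}. Since $\Theta_1A\Theta_1\leqslant I$, \eqref{slow} gives
\[
\|X^{1/2}\Theta_1\xi\|\leqslant2(1+a)\|\xi\| .
\]
Combining this with \eqref{thetaapprox} for $y=xb$, and then using \eqref{avg}, we obtain (ii).

The operator $\Theta_1$ does not act on the copies in $I_1$, so $\xi$ is orthogonal to $\Theta_1b$. Thus $\inp{\Theta_1S_1b}{b}=\inp{xb}{\Theta_1b}$. By \eqref{thetaapprox} for $y=b$, this differs from $\inp{\beta(x)b}{b}$ by at most
\[
K\epsilon_w\,\|X^{-1/2}xb\|\,\|x^{1/2}b\|\leqslant K\epsilon_w\inp{xb}{b}.
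\]
Summing over $w$ and using \eqref{avg} gives (iii). \qed

\end{document}
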